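\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}
  {\begin{trivlist}\item[]{\bf Proof. }}
  {\hspace*{\fill}$\dashv$\end{trivlist}}

\newcommand{\K}{{\bf K}}
\newcommand{\KB}{{\bf KB}}
\newcommand{\KTB}{{\bf KTB}}
\newcommand{\Kt}{{\bf K}$_t$}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\coimp}{\mathbin{-\!\!<}}
\newcommand{\dneg}{\mathord{\sim}}

\begin{document}

\begin{center}
{\large\bf Trade-offs between Depth and Size in\\
Modal, Tense and Bi-intuitionistic Proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent Exponential lower bounds are known for Hilbert-style proofs in
intuitionistic logic and in many modal logics, but they do not cover
logics that can refer back along their accessibility relation. We
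determine how such a bound depends on the nesting of these references.
We exhibit formulas in $w$ variables, of polynomial length and modal
depth one, whose smallest proofs of modal depth $d$ have size
$2^{\Theta(w/d)}$, up to polynomial factors, in \KB, in \KTB\ and in the
minimal tense logic. Boolean reasoning and the use of abbreviations are
unrestricted. It follows that the substitution rule cannot be eliminated
efficiently in \KB\ without a polynomial increase in modal depth. We then
obtain the same trade-off for bi-intuitionistic proofs of intuitionistic
formulas, with $d$ counting nested co-implications. In particular,
co-implication shortens intuitionistic proofs exponentially.
\end{abstract}

\section{Introduction}

This paper answers three questions about the lengths of proofs in logics
that have a converse modality. The first is how far the known lower
bounds for non-classical logics extend to them. Hrube\v{s} proved
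exponential bounds on the number of lines in proofs for \K, for several
of its extensions and for intuitionistic logic \cite{Hru07a,Hru07b}.
Je\v{r}\'abek extended them to all transitive modal and
superintuitionistic logics of unbounded branching \cite{Jer09}, and there
are now similar results for linear logics \cite{TJ26}. The modal and
intuitionistic arguments turn a proof into a monotone circuit by
following the passage of information from a world to its successors. The
symmetry axiom of \KB, the past operator of tense logic and the
co-implication of bi-intuitionistic logic each allow information to
return. To our knowledge, no unconditional superpolynomial bound has been
available for these logics in a calculus with unrestricted Boolean
reasoning. We prove bounds that are exponential even when the modal depth
of the proof grows polynomially. Some limit on depth is necessary for our
formulas, and we obtain no lower bound for proofs of arbitrary depth.

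The second question is how much can be gained from lemmas that are deeper
than the formula being proved. In \K\ essentially nothing is gained,
because the deeper boxes in a proof can be replaced by $\top$. For \KB,
Je\v{r}\'abek has shown that the substitution rule can be eliminated at
polynomial cost, which is impossible in the logics of unbounded branching
just mentioned \cite{Jer09}. The boundary between these two kinds of
behaviour is discussed in \cite{Jer23}. We show that both occur within
\KB, at different modal depths, and we locate the transition. Our lower
bound is matched throughout the range of depths, up to a constant factor
in the exponent and a polynomial factor in the size. One consequence is
that every efficient elimination of substitution must turn certain proofs
of constant depth into proofs of polynomial depth.

The last question concerns bi-intuitionistic logic \cite{Rau74,GS20}.
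Propositionally this is a conservative extension of intuitionistic logic,
so co-implication can be removed from the proof of any formula that does
not mention it. We show that the removal can have exponential cost. More
precisely, for a family of intuitionistic theorems we determine the size
of the smallest proofs as a function of the permitted nesting of
co-implication. An exponential bound of Hrube\v{s}'s kind is the case in
which co-implication is not permitted at all.

\section{Logical preliminaries}\label{sec:prelim}

Modal formulas are built from variables using $\top$, $\bot$, $\land$,
$\lor$, $\to$ and $\Box$. We write $\neg\varphi$ for $\varphi\to\bot$ and
$\Diamond\varphi$ for $\neg\Box\neg\varphi$. The calculus for \K\ has a
finite complete set of classical axiom schemata, the schema
\[ \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi), \tag{K} \]
and the rules of modus ponens and necessitation. The calculus for \KB\
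has in addition the schema
\[ \varphi\to\Box\neg\Box\neg\varphi, \tag{B} \]
and that for \KTB\ also has $\Box\varphi\to\varphi$. The minimal tense
logic \Kt\ has two boxes, $\Box$ and $\blacksquare$. Each obeys (K) and
necessitation, and they are linked by the schemata
$\varphi\to\Box\neg\blacksquare\neg\varphi$ and
$\varphi\to\blacksquare\neg\Box\neg\varphi$. Proofs are sequences of
formulas, and substitution is not a rule unless we say so.

The {\it depth} of a formula is the greatest number of nested boxes in
it, and the depth of a proof is the greatest depth of its formulas. The
{\it size} of a proof is the number of distinct subformulas that occur in
it. Repeated subformulas are thus counted once. This measure is
polynomially related to length in an extended Frege system
\cite{CR79,Jer09}, and a lower bound on it is also a lower bound on the
number of symbols.

We rely throughout on the following observation. If formulas are
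substituted for the variables of a fixed derivation, then the result has
only a constant number of subformulas beyond those of the substituted
formulas, and its depth exceeds theirs by at most a constant. Any fixed
theorem or derived rule may therefore be treated as a single step. We
also use the completeness of \KB\ in its global form: if $\varphi$ holds
everywhere in each symmetric Kripke model in which the members of
$\Gamma$ hold everywhere, then $\varphi$ can be derived from $\Gamma$
\cite{CZ97}.

\section{A family of colouring formulas}\label{sec:formulas}

Our formulas express that any two $k$-colourings of a set with more than
$k^2$ elements have a common monochromatic pair. This principle is used
for monotone circuits in \cite{HP17} and for intuitionistic proofs in
\cite{Jer25}. We restrict it to colourings given by polynomials, so that
a colouring has a short description. Limited independence of this sort
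has earlier been used for monotone circuits in \cite{HR00}.

Fix $m\geq1$ and put
\[ l=2^m,\qquad \kappa=2l^2,\qquad k=\kappa^2,\qquad w=2l(8m+5). \]
Let $F$ be the field with $2k^2=2^{8m+5}$ elements, represented as bit
vectors through a fixed basis. We identify $\Omega=\{0,1\}^w$ with the
set of polynomials over $F$ of degree less than $2l$, and we write $\mu$
for the uniform probability measure on it. A point $x\in\Omega$ assigns
to each $u\in F$ one of $k$ colours, namely the first $4m+2$ bits of
$x(u)$. By interpolation, the colours of any $2l$ distinct elements are
independent and uniformly distributed under $\mu$.

Let the variables $\vec p=p_1,\ldots,p_w$ stand for the bits of $x$. Each
bit of the colour of $u$ is a parity of some of these variables. Choose a
formula of size $O(w^2)$ in negation normal form for each such parity,
and use its De Morgan dual for the opposite parity. Conjoining these
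gives a formula $C_{u,a}(\vec p)$ saying that $u$ has colour $a$. For a
pair $e=\{u,v\}$ of distinct elements of $F$, let
\[ E_e(\vec p)=\bigvee_a\bigl(C_{u,a}(\vec p)\land C_{v,a}(\vec p)\bigr). \]
With one further variable $s$, we define
\[ \theta(\vec y)\;=\;
   \bigwedge_e\Bigl(E_e(\vec y)\to\Box\bigl(s\to\neg E_e(\vec p)\bigr)\Bigr)
   \to\Box\neg s
   \qquad\mbox{and}\qquad \tau_w=\theta(\vec p). \]
Thus $\tau_w$ says that the colouring at a world shares a monochromatic
pair with the colouring at some neighbour satisfying $s$, if there is
such a neighbour. It has depth one and length $w^{O(1)}$. We call a proof
{\it short} if its size is $w^{O(1)}$.

\begin{lemma}\label{lem:php}
The formula $\neg\bigwedge_e\neg(E_e(\vec z)\land E_e(\vec p))$ has a
short classical proof and a short intuitionistic proof.
\end{lemma}

\begin{proof}
A case analysis on the bits of a colour gives short proofs of
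$\bigvee_a C_{u,a}$. Hence, for each $u$, there is a short proof that one
of the $k^2$ formulas $C_{u,a}(\vec z)\land C_{u,b}(\vec p)$ holds. Since
$|F|>k^2$, the pigeonhole principle yields distinct $u$ and $v$ with the
same $a$ and $b$. The propositional pigeonhole principle has classical
proofs of polynomial size \cite{Bus87}, and so the first claim follows.
For the second, we prefix every line by $\neg\neg$ as in the proof of
Glivenko's theorem \cite{Gli29}. This increases the size only linearly,
and the double negation can be removed from a negated conclusion.
\end{proof}

\section{A lower bound for proofs of restricted depth}\label{sec:lower}

We show here that a small and shallow proof has an interpretation in
which all its lines are true although $\tau_w$ is false. In this
interpretation the points of $\Omega$ behave as though they had
neighbours with which they share no monochromatic pair. Some points have
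to be discarded to maintain this appearance, and our first task is to
find a suitable measure of the discarded sets.

\subsection{A norm on sets of colourings}

We identify an equivalence relation on $F$ with the set of unordered
pairs of distinct elements that it relates. Its {\it rank} is $|F|$ minus
the number of its classes. A {\it pattern} is an equivalence relation $Z$
with $\rk Z\leq l$. A point $x$ {\it extends} $Z$ if all the pairs in $Z$
are monochromatic under $x$, and it {\it meets} $Z$ if at least one of
them is. Two patterns meet if they have a pair in common. We write $[Z]$
for the set of points that extend $Z$. If $e\notin Z$, then the
equivalence relation $Z+e$ generated by $Z$ and $e$ has rank $\rk Z+1$.

A pattern of rank $r$ contains at most $r^2$ pairs, and these involve at
most $2r$ elements of $F$. Every pattern therefore satisfies
\begin{equation}\label{eq:pattern}
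 |Z|\leq l^2=\kappa/2 \qquad\mbox{and}\qquad \mu[Z]=\kappa^{-2\rk Z}.
\end{equation}
For $X\subseteq\Omega$ we define
\[ \|X\|=\max_Z\ \mu(X\cap[Z])\,\kappa^{\rk Z}, \]
where $Z$ ranges over all patterns. This norm is monotone and
subadditive. The empty pattern shows that $\mu(X)\leq\|X\|$.

Let us call a nonempty set $X$ a {\it block} with {\it core} $Z$ if
$X\subseteq[Z]$ and $\|X\|=\mu(X)\kappa^{\rk Z}$.

\begin{lemma}\label{lem:block}
Every nonempty set $D\subseteq\Omega$ contains a block of norm $\|D\|$.
Further, if $X$ is a block with core $Z$ and $\|X\|>\kappa^{-l}$, then
any pattern disjoint from $Z$ is met by at most half of the points of
$X$.
\end{lemma}

\begin{proof}
Let $Z$ attain the maximum defining $\|D\|$ and put $X=D\cap[Z]$. Then
$\|X\|\leq\|D\|=\mu(X)\kappa^{\rk Z}\leq\|X\|$, which proves the first
claim. For the second, (\ref{eq:pattern}) gives
$\|X\|\leq\kappa^{-\rk Z}$, and so $\rk Z<l$. For every pair $e\notin Z$
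the relation $Z+e$ is then a pattern, and
\[ \mu(X\cap[Z+e])\leq\|X\|\,\kappa^{-\rk Z-1}=\mu(X)/\kappa. \]
A point of $X$ under which $e$ is monochromatic lies in $[Z+e]$. It
remains to sum over the at most $\kappa/2$ pairs of the given pattern.
\end{proof}

Let $\ZZ$ be a family of patterns. A point is {\it exceptional} for $\ZZ$
if it meets every member of $\ZZ$ but extends no pattern that meets every
member of $\ZZ$.

\begin{lemma}\label{lem:exceptional}
For any family of patterns, the set of exceptional points has norm at
most $\kappa^{-l}$.
\end{lemma}

\begin{proof}
Let $D$ be the set of points exceptional for $\ZZ$. For each pattern $S$
that is disjoint from some member of $\ZZ$, fix such a member $T(S)$. If
$x\in D$ extends $S$, then $T(S)$ is defined and $x$ meets it. Hence $x$
extends $S+e$ for one of the fewer than $\kappa$ pairs $e\in T(S)$, none
of which belongs to $S$. Starting from a pattern $Z$ of rank $r$ and
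repeating this step $l-r$ times, we cover $D\cap[Z]$ by at most
$\kappa^{l-r}$ sets $[S]$ with $\rk S=l$. By (\ref{eq:pattern}),
\[ \mu(D\cap[Z])\,\kappa^r\leq\kappa^{l-r}\kappa^{-2l}\kappa^r
   =\kappa^{-l}. \]
\end{proof}

\subsection{Interpreting a small proof}

The next lemma assigns a set $V(\varphi)$ to every subformula of a proof.
The counterexamples to $\varphi$ are summarized by a family
$\ZZ(\varphi)$ of cores, and $\Box\varphi$ is declared true at the points
that meet all of these cores.

\begin{lemma}\label{lem:interpretation}
Let $d,h\geq1$ satisfy $(d+1)h\leq l$, and let a proof of depth at most
$d$ and size $N<\kappa^h/2$ be given. Then there are a set
$W\subseteq\Omega$ with $\mu(W)>1/2$, a set $V(\varphi)\subseteq\Omega$
for each subformula $\varphi$ of the proof, and a family $\ZZ(\varphi)$
of patterns for each subformula $\Box\varphi$, with the following
properties.
\begin{enumerate}
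\item $V(p_j)=\{x:x_j=1\}$, every other variable has the value $\Omega$,
and the Boolean connectives are interpreted by the Boolean operations on
subsets of $\Omega$.

\item $V(\Box\varphi)$ is the set of points that meet every member of
$\ZZ(\varphi)$.

\item For each subformula $\Box\varphi$, every point of
$W\setminus V(\varphi)$ extends a member of $\ZZ(\varphi)$.

\item For each subformula $\Box\varphi$, if every point of
$W\setminus V(\varphi)$ meets the pattern $S$, then
$[S]\subseteq V(\Box\varphi)$.

\item If $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$ is a line of
the proof, then no point of $W$ is exceptional for
$\ZZ(\varphi\to\psi)\cup\ZZ(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\kappa^{-h}$, so that $N\gamma<1/2$ and
$\kappa^{-l}\leq\gamma^{d+1}$. By a {\it $t$-block} we mean a block of
norm at least $\gamma^{t+1}$. We construct sets
$\Omega=W_0\supseteq W_1\supseteq\cdots\supseteq W_d$ in stages, taking
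properties 1 and 2 as the definition of $V$.

At the beginning of stage $t$, where $0\leq t<d$, the values of all
subformulas of depth at most $t$ are known. Let $\Gamma_t$ consist of the
formulas $\varphi$ of depth exactly $t$ for which $\Box\varphi$ is a
subformula of the proof. Start with $Y=W_t$. As long as there are
$\varphi\in\Gamma_t$ and $x\in Y\setminus V(\varphi)$ such that $x$
belongs to no $t$-block contained in $Y\setminus V(\varphi)$, remove $x$
from $Y$ and charge it to $\varphi$. Let $W_{t+1}$ be the set that
remains. For $\varphi\in\Gamma_t$, let $\ZZ(\varphi)$ consist of the
cores of the $t$-blocks contained in $W_{t+1}\setminus V(\varphi)$. This
determines the values of the subformulas of depth $t+1$. After the last
stage, we obtain $W$ from $W_d$ by removing the exceptional points
mentioned in property 5. Properties 3 and 5 now hold by construction.

We next estimate what has been removed. Let $D_\varphi$ be the set of
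points charged to $\varphi\in\Gamma_t$, and suppose that it contains a
$t$-block $X$. When the first point of $X$ was about to be removed, all
of $X$ still lay in $Y\setminus V(\varphi)$, so that point could not have
been charged to $\varphi$. Thus $D_\varphi$ contains no $t$-block, and
Lemma~\ref{lem:block} gives $\|D_\varphi\|<\gamma^{t+1}$. By
Lemma~\ref{lem:exceptional}, each set of exceptional points has norm at
most $\gamma^{d+1}$. There is one removed set for each boxed subformula
and one for each instance of (K), and hence there are at most $N$ in all.
Subadditivity yields
\begin{equation}\label{eq:loss}
 \|W_t\setminus W\|\leq N\gamma^{t+1}<\gamma^t/2
 \qquad(0\leq t\leq d).
\end{equation}
The case $t=0$ shows that $\mu(W)>1/2$.

Finally we verify property 4. Let $\varphi\in\Gamma_t$, and suppose that
every point of $W\setminus V(\varphi)$ meets $S$. It suffices to show
that $S$ meets each $Z\in\ZZ(\varphi)$. Let
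$X\subseteq W_{t+1}\setminus V(\varphi)$ be a $t$-block with core $Z$. By
(\ref{eq:loss}),
\[ \mu(X\setminus W)\,\kappa^{\rk Z}\leq\|W_{t+1}\setminus W\|
   <\gamma^{t+1}/2\leq\mu(X)\,\kappa^{\rk Z}/2. \]
More than half of the points of $X$ therefore lie in
$W\setminus V(\varphi)$, and all of these meet $S$. Since
$\|X\|\geq\gamma^d>\kappa^{-l}$, Lemma~\ref{lem:block} shows that $S$ is
not disjoint from $Z$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every \KB-proof of $\tau_w$ of depth at most $d$ has size at least
\[ \tfrac12\,\kappa^{\lfloor l/(d+1)\rfloor}\;\geq\;
   w^{-2}\,2^{w/(10(d+1))}. \]
This remains true if all substitution instances of classical tautologies
are admitted as axioms.
\end{theorem}

\begin{proof}
The displayed inequality holds because $l\log_2\kappa=l(2m+1)\geq w/10$
and $2\kappa\leq w^2$. Put $h=\lfloor l/(d+1)\rfloor$ and suppose that
there is a proof of size less than $\kappa^h/2$. Then $d,h\geq1$, and
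Lemma~\ref{lem:interpretation} applies. We claim that
$W\subseteq V(\chi)$ for every line $\chi$, and we argue by induction
along the proof. Tautologies and modus ponens are covered by property 1.

Suppose that $\Box\varphi$ is obtained from $\varphi$ by necessitation.
Then $W\setminus V(\varphi)$ is empty, and property 4 with the empty
pattern gives $V(\Box\varphi)=\Omega$.

Consider next an instance of (K). Let $x\in W$ belong to both
$V(\Box(\varphi\to\psi))$ and $V(\Box\varphi)$. By properties 2 and 5,
$x$ extends a pattern $S$ that meets every member of
$\ZZ(\varphi\to\psi)\cup\ZZ(\varphi)$. A point of $W\setminus V(\psi)$
lies outside $V(\varphi\to\psi)$ or outside $V(\varphi)$. By property 3
it extends a member of this union, and so it meets $S$. Property 4 now
gives $x\in[S]\subseteq V(\Box\psi)$.

For an instance of (B), let $x\in W\cap V(\varphi)$. By property 3, $x$
extends some $Z\in\ZZ(\neg\varphi)$. A point outside
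$V(\neg\Box\neg\varphi)$ belongs to $V(\Box\neg\varphi)$ and hence meets
$Z$. By property 4, $x\in[Z]\subseteq V(\Box\neg\Box\neg\varphi)$. This
completes the induction.

We obtain a contradiction by finding a point of $W$ outside $V(\tau_w)$.
For each pair $e$, the set $V(E_e(\vec p))$ is $[\{e\}]$, and this is
also the complement of $V(s\to\neg E_e(\vec p))$. Property 4 with
$S=\{e\}$ thus shows that the antecedent of $\tau_w$ has the value
$\Omega$. On the other hand, $V(\neg s)$ is empty and $W$ is not, so
$\ZZ(\neg s)$ has a member $Z$ by property 3. The points that meet $Z$
have measure at most $l^2/k<1/2$. Some point of $W$ therefore fails to
meet $Z$, and this point is not in $V(\Box\neg s)$.
\end{proof}

Several ingredients of this argument come from the study of monotone
circuits. The replacement of exact values by approximations is due to
Razborov \cite{Raz85}, and Lemma~\ref{lem:exceptional} is a version of
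the branching argument in the symmetric form of his method
\cite{BU99,Juk99}. Selecting a core by maximizing a weighted density is
familiar from lifting theorems \cite{GLMWZ16,GGKS20} and from spread
approximations \cite{KZ24}. The additional difficulty here is that axiom
(B) makes the points discarded on behalf of one formula matter to the
truth of formulas that were interpreted earlier. We control this by
measuring the losses in the same norm that defines the blocks. Each level
of depth then uses up only a factor of about $N$, which accounts for the
quotient $w/d$ in the exponent.

\section{Shortening proofs through deeper lemmas}\label{sec:upper}

We turn now to proofs that attain the bound of Theorem~\ref{thm:lower}.
The formula $\tau_w$ is easy to prove at a world whose neighbours all
have a copy of its colouring, since Lemma~\ref{lem:php} can then be
applied at each neighbour. In the following statement $\vec z$ is the
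copy.

\begin{lemma}\label{lem:copy}
There is a short \K-proof of constant depth for
\[ \bigwedge_j\bigl((y_j\land\Box z_j)\lor(\neg y_j\land\Box\neg z_j)\bigr)
   \to\theta(\vec y). \]
\end{lemma}

\begin{proof}
Under the displayed hypothesis we derive
$\chi(\vec y)\lor\Box\neg\chi(\vec z)$ for each subformula $\chi$ of the
negation normal form $E_e$. For literals this is immediate, and the steps
for $\land$ and $\lor$ are instances of fixed theorems of \K. Together
with the antecedent of $\theta(\vec y)$, this gives
$\Box(s\to\neg(E_e(\vec z)\land E_e(\vec p)))$ for every $e$. Conjoining
these formulas and using the necessitation of the formula in
Lemma~\ref{lem:php}, we get $\Box\neg s$.
\end{proof}

We shall define the copy a few bits at a time. For each group of bits, a
world selects the least value that these bits take at a neighbouring
counterexample.

\begin{theorem}\label{thm:upper}
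For $1\leq n\leq w$, the formula $\tau_w$ has proofs in \KB\ and in \Kt\
of depth $2n+O(1)$ and size $4^{w/n}w^{O(1)}$.
\end{theorem}

\begin{proof}
Partition $\{1,\ldots,w\}$ into nonempty sets $J_1,\ldots,J_n$ of size at
most $\lceil w/n\rceil$, and order each set $\{0,1\}^{J_i}$ linearly. We
define formulas $\Phi_0,\ldots,\Phi_n$, beginning with $\Phi_0=\tau_w$.
Suppose that $\Phi_{i-1}$ is given. For $a\in\{0,1\}^{J_i}$, let $Q_a$ be
the conjunction of literals saying that $p_j$ has the value $a_j$ for
each $j\in J_i$. Put
\begin{align*}
 \Psi_a&=Q_a\to\Phi_{i-1},&
 S_a&=\neg\Box\Psi_a\land\bigwedge_{b<a}\Box\Psi_b,\\
 \zeta_j&=\bigvee_{a:\,a_j=1}S_a\quad(j\in J_i),&
 M_i&=\bigwedge_{j\in J_i}
   \bigl((p_j\land\Box\zeta_j)\lor(\neg p_j\land\Box\neg\zeta_j)\bigr),
\end{align*}
and let $\Phi_i$ be $M_i\to\Phi_{i-1}$. This formula has depth $2i+1$. An
instance of the proof in Lemma~\ref{lem:copy}, with $\vec p$ for $\vec y$
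and $\vec\zeta$ for $\vec z$, yields $\Phi_n$. It is thus enough to
derive $\Phi_{i-1}$ from $\Phi_i$.

We derive the formulas $\Psi_a$ in increasing order of $a$. Suppose that
$\Psi_b$, and hence $\Box\Psi_b$, has been derived for all $b<a$. Then
$\neg\Box\Psi_a$ implies $S_a$. It also implies $\neg S_b$ for all
$b\neq a$: if $b<a$ then $S_b$ has already been refuted, and if $b>a$
then $\Box\Psi_a$ is a conjunct of $S_b$. Consequently $\neg\Box\Psi_a$
implies $\zeta_j$ when $a_j=1$ and $\neg\zeta_j$ when $a_j=0$. We
necessitate these implications and combine them with
\[ \neg\Psi_a\to\Box\neg\Box\Psi_a, \]
which is a consequence of (B). Since $\neg\Psi_a$ also implies $Q_a$, we
obtain $\neg\Psi_a\to M_i$. Now $M_i$ implies $\Phi_{i-1}$ by $\Phi_i$,
and $\Phi_{i-1}$ implies $\Psi_a$. Hence $\Psi_a$ follows. When all the
$\Psi_a$ have been derived, a case analysis on the $p_j$ with $j\in J_i$
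gives $\Phi_{i-1}$.

For each $i$ there are at most $2^{\lceil w/n\rceil}$ values of $a$, and
each contributes $2^{\lceil w/n\rceil}w^{O(1)}$ to the size. This gives
the stated bound for \KB. For \Kt\ we use $\blacksquare$ in place of
$\Box$ in the definition of $S_a$, together with the theorem
$\neg\Psi_a\to\Box\neg\blacksquare\Psi_a$.
\end{proof}

Defining formulas by cases on which instance of a lemma fails goes back
to the elimination of substitution in classical logic \cite{KP89}, and
the existence of polynomial-size \KB-proofs of $\tau_w$ can also be
deduced from Je\v{r}\'abek's theorem \cite{Jer09}. The selection by
successive groups of bits resembles the construction of ruling sets in
distributed computing \cite{AGLP89}. What we need from the explicit
construction is its control over depth, which leads to the following
trade-off.

\begin{theorem}\label{thm:tradeoff}
Let $L$ be \Kt, or an extension of \KB\ by finitely many schemata that
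are theorems of \KTB. There is a constant $c$ such that, for
$c\leq d\leq w$, the least size $N$ of an $L$-proof of $\tau_w$ of depth
at most $d$ satisfies
\[ w^{-c}\,2^{w/(cd)}\;\leq\;N\;\leq\;w^c\,2^{cw/d}. \]
In particular, the least depth at which $\tau_w$ has proofs of polynomial
size is $\Theta(w/\log w)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound it
suffices, by Theorem~\ref{thm:lower}, to convert an $L$-proof of $\tau_w$
into a \KB-proof of depth $d+O(1)$ and size $O(N)+w^{O(1)}$. In the case
of \Kt\ we simply identify the two boxes.

In the other case, we associate two formulas $\varphi^0$ and $\varphi^1$
with each formula $\varphi$. Once they are chosen for variables, the two
translations commute with the Boolean connectives and satisfy
\[ (\Box\varphi)^i=\varphi^i\land\Box\varphi^{1-i}. \]
Given a symmetric model $M$, form a model on $M\times\{0,1\}$ in which
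$(x,i)$ is related to itself and to $(y,1-i)$ for each neighbour $y$ of
$x$. Let a variable $p$ hold at $(x,i)$ when $p^i$ holds at $x$. The new
model is reflexive and symmetric, and $\varphi$ holds at $(x,i)$ exactly
when $\varphi^i$ holds at $x$. Taking $p^0$ and $p^1$ to be distinct
variables, we see that both translations of each axiom schema of $L$ are
fixed theorems of \KB. The two rules clearly preserve the provability of
both translations. We may therefore translate the given proof line by
line.

We do so with $s^0=\bot$, $s^1=s$, and $p^0=p^1=p$ for all other
variables. The formula $\tau_w^0$ is then obtained from $\tau_w$ by
inserting conjuncts of the form $\bot\to\chi$, and $\tau_w$ has a short
derivation from it.
\end{proof}

The trade-off has a bearing on the rule that infers any substitution
instance of a formula already proved.

\begin{theorem}\label{thm:substitution}
With the substitution rule, $\tau_w$ has short \K-proofs of constant
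depth. Any polynomial elimination of this rule in \KB\ must therefore
turn some proofs of size $w^{O(1)}$ and constant depth into proofs of
depth $\Omega(w/\log w)$.
\end{theorem}

\begin{proof}
We use the familiar device of substituting truth values for one variable
at a time, as in \cite{Jer09}. Let $G_i$ be
\[ \bigwedge_{j\leq i}
   \bigl((z_j\land\Box z_j)\lor(\neg z_j\land\Box\neg z_j)\bigr)
   \to\theta(\vec z). \]
Lemma~\ref{lem:copy} gives $G_w$. Substituting $\top$ or $\bot$ for $z_i$
in $G_i$ makes the last hypothesis provable, and so yields the
corresponding instance of $G_{i-1}$. The variable $z_i$ does not occur
inside a box in $G_{i-1}$. Hence $G_{i-1}$ has a short Boolean derivation
from these two instances. After $w$ such steps we have $\theta(\vec z)$,
and a last substitution gives $\tau_w$. The second claim follows from
Theorem~\ref{thm:lower}.
\end{proof}

\section{Relationship between intuitionistic and bi-intuitionistic
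proofs}\label{sec:biint}

Bi-intuitionistic logic adds a connective $\coimp$ to intuitionistic
logic. A point of a Kripke model forces $\varphi\coimp\psi$ if some point
at or below it forces $\varphi$ but not $\psi$. We write $\dneg\varphi$
for $\top\coimp\varphi$. Let us fix a calculus that extends the usual
intuitionistic one by finitely many axiom and rule schemata. We require
that its axioms be valid, that its rules preserve the property of being
forced throughout a model, and that it derive $p\lor\dneg p$ and the rule
that infers $\neg\dneg p$ from $p$. Rauszer's calculus has these
properties \cite{Rau74,GS20}. The {\it co-depth} of a formula or proof is
the greatest number of nested co-implications in it. Implications may be
nested freely, and intuitionistic proofs have co-depth $0$.

Let $E_e^+$ result from $E_e(\vec p)$ by replacing each literal $p_j$ by
a new variable $q_j$ and each literal $\neg p_j$ by a new variable
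$q_j'$. With one more variable $g$, the intuitionistic counterpart of
$\tau_w$ is
\[ \iota_w\;=\;\bigwedge_j(q_j\lor q_j')\land
   \bigwedge_e\Bigl(E_e^+\to g\lor\bigl(s\to\neg E_e(\vec p)\bigr)\Bigr)
   \;\to\;g\lor\neg s. \]

\begin{lemma}\label{lem:translation}
If $\iota_w$ has a bi-intuitionistic proof of co-depth $d$ and size $N$,
then $\tau_w$ has a \KB-proof of depth $2d+O(1)$ and size
$O(N)+w^{O(1)}$.
\end{lemma}

\begin{proof}
We again use two translations. They commute with $\top$, $\bot$, $\land$
and $\lor$, and they satisfy
\begin{align*}
 (\varphi\to\psi)^0&=(\varphi^0\to\psi^0)\land\Box(\varphi^1\to\psi^1),\\
 (\varphi\to\psi)^1&=\varphi^1\to\psi^1,\\
 (\varphi\coimp\psi)^0&=\varphi^0\land\neg\psi^0,\\
 (\varphi\coimp\psi)^1&=(\varphi^1\land\neg\psi^1)\lor
    \Diamond(\varphi^0\land\neg\psi^0).
\end{align*}
By induction, if $\varphi$ has co-depth $d$, then $\varphi^1$ has depth
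at most $2d$ and $\varphi^0$ has depth at most $2d+1$.

Let $M$ be a symmetric model in which $p^0\to\Box p^1$ holds everywhere
for each variable $p$ under consideration. Order $M\times\{0,1\}$ by
placing $(x,0)$ below $(y,1)$ when $x$ and $y$ are neighbours, and let
$(x,i)$ force $p$ when $p^i$ holds at $x$. This is an intuitionistic
Kripke model, and $(x,i)$ forces $\varphi$ exactly when $\varphi^i$ holds
at $x$. The symmetry of $M$ is used in the clause for $\coimp$.

Call $\varphi^0\to\Box\varphi^1$ the persistence formula of $\varphi$. By
the preceding paragraph and global completeness, there are fixed
\KB-derivations of two kinds. For each connective, one derives the
persistence formula of a compound from those of its components. For each
axiom or rule schema, one derives both translations of the conclusion
from both translations of the premises and the persistence formulas of
the schematic variables. Provided that the persistence formulas of the
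variables are provable, instances of these derivations translate the
given proof within size $O(N)$ and depth $2d+O(1)$.

We translate the variables as follows, sending all others to $\top$:
\[ \begin{array}{c|ccccc}
 \varphi & q_j & q_j' & g & p_j & s\\ \hline
 \varphi^0 & p_j & \neg p_j & \bot & \bot & \bot\\
 \varphi^1 & \top & \top & \top & p_j & s
\end{array} \]
Each persistence formula is then provable, since its antecedent is $\bot$
or its consequent is $\Box\top$. The $0$-translation of $q_j\lor q_j'$ is
a tautology. Up to trivially provable conjuncts and the disjunct $\bot$,
the $0$-translation of the hypothesis for $e$ is
$E_e(\vec p)\to\Box(s\to\neg E_e(\vec p))$, and that of $g\lor\neg s$ is
$\Box\neg s$. Thus $\tau_w$ has a short derivation from the first
conjunct of $\iota_w^0$.
\end{proof}

\begin{lemma}\label{lem:biupper}
For $1\leq n\leq w$, the formula $\iota_w$ has a bi-intuitionistic proof
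of co-depth $n+O(1)$ and size $4^{w/n}w^{O(1)}$.
\end{lemma}

\begin{proof}
We first give a short intuitionistic proof of
\begin{equation}\label{eq:intcopy}
 \bigwedge_j\bigl((q_j\land z_j)\lor(q_j'\land\neg z_j)\bigr)\to\iota_w.
\end{equation}
Under its hypothesis, an induction on the subformulas $\chi$ of $E_e$
derives $\chi^+\lor\neg\chi(\vec z)$. With the antecedent of $\iota_w$,
we obtain $g\lor(s\to\neg(E_e(\vec z)\land E_e(\vec p)))$ for each $e$.
By distributivity,
\[ g\lor\Bigl(s\to\bigwedge_e\neg\bigl(E_e(\vec z)\land
   E_e(\vec p)\bigr)\Bigr), \]
and Lemma~\ref{lem:php} gives $g\lor\neg s$.

We now follow the proof of Theorem~\ref{thm:upper}, starting from
$\Phi_0=\iota_w$. For $a\in\{0,1\}^{J_i}$, let $Q_a$ be the conjunction
of the $q_j$ with $a_j=1$ and the $q_j'$ with $a_j=0$. Put
\begin{align*}
 \Psi_a&=Q_a\to\Phi_{i-1},&
 S_a&=\dneg\Psi_a\land\bigwedge_{b<a}\neg\dneg\Psi_b,\\
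 \zeta_j&=\bigvee_{a:\,a_j=1}S_a\quad(j\in J_i),&
 M_i&=\bigwedge_{j\in J_i}
   \bigl((q_j\land\zeta_j)\lor(q_j'\land\neg\zeta_j)\bigr).
\end{align*}
The formula $\Phi_i=M_i\to\Phi_{i-1}$ has co-depth $i$, and $\Phi_n$
follows from an instance of (\ref{eq:intcopy}).

Suppose that $\Phi_i$ has been derived, along with $\Psi_b$ for all
$b<a$. Then we also have $\neg\dneg\Psi_b$ for all $b<a$. Hence
$\dneg\Psi_a$ implies $S_a$, and it implies $\neg S_b$ for every
$b\neq a$. It follows that $\dneg\Psi_a\land Q_a$ implies $M_i$, and so
$\Phi_i$ yields $\dneg\Psi_a\to\Psi_a$. Since $\Psi_a\lor\dneg\Psi_a$ is
provable, we obtain $\Psi_a$. The formulas $\Psi_a$ together give
$\bigwedge_{j\in J_i}(q_j\lor q_j')\to\Phi_{i-1}$. The antecedent here
can be dropped, because its conjuncts are among the hypotheses of
$\iota_w$ within $\Phi_{i-1}$. Continuing in this way we reach $\Phi_0$,
and the size is estimated as before.
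\end{proof}

\begin{theorem}\label{thm:biint}
There is a constant $c$ such that, for $c\leq d\leq w$, the least size
$N$ of a bi-intuitionistic proof of $\iota_w$ of co-depth at most $d$
satisfies
\[ w^{-c}\,2^{w/(cd)}\;\leq\;N\;\leq\;w^c\,2^{cw/d}. \]
Moreover, the $\iota_w$ are intuitionistic theorems that have
bi-intuitionistic proofs of polynomial size but require intuitionistic
proofs of size $2^{\Omega(w)}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:biupper} gives the upper bounds. It also shows that
$\iota_w$ is valid in all Kripke models, and hence that it is an
intuitionistic theorem. The lower bounds, including the one for co-depth
$0$, follow from Lemma~\ref{lem:translation} and
Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion}

We have determined, for one family of theorems, how proof size depends on
the depth to which a converse is used in symmetric modal logics, tense
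logic and bi-intuitionistic logic. Two problems are not settled by these
results. The first is whether some family of theorems of \KB\ requires
superpolynomial proofs when depth is unrestricted. The second concerns
the sharing of subformulas. The lemmas in Theorem~\ref{thm:upper} have
exponential length when they are written out in full, and we do not know
whether this can be avoided. If it cannot, the formulas $\tau_w$ separate
Frege from extended Frege systems for \KB.

\end{document}
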